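\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Inverses of CR homeomorphisms]{Uniform Limits of CR Structures and Inverses of CR Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the inverse of a CR homeomorphism between CR submanifolds of equal CR dimension is CR. The manifolds are of class $C^1$ and of arbitrary codimension, and nothing is assumed about minimality, the Levi form or the modulus of continuity of the map. This follows from a rigidity theorem: the tangential Cauchy--Riemann equations pass to the limit when both the solutions and the first integrals of the structure converge merely uniformly. It is also shown that CR homeomorphisms between smooth generic submanifolds of $\C^N$ preserve CR orbits and minimality.
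\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $M'$ be CR submanifolds of complex manifolds. A \emph{CR homeomorphism} $f:M\to M'$ is a homeomorphism whose components satisfy the tangential Cauchy--Riemann equations in the sense of distributions. When $M$ and $M'$ are complex manifolds, $f^{-1}$ is holomorphic by Osgood's theorem. Is $f^{-1}$ a CR map in general? The CR dimensions must be assumed equal, as the map $(x,y)\mapsto x+iy$ from $\R^2\subset\C^2$ onto $\C$ shows. For a diffeomorphism the question is then one of linear algebra. However, CR homeomorphisms need not be differentiable, even between minimal real algebraic hypersurfaces. An example is
\begin{gather*}
M=\{\Im w=|z_1|^2+|wz_2-z_1^3|^2\},\qquad M'=\{\Im w=|z_1|^2+|wz_2|^2\},\\
f(z_1,z_2,w)=(z_1,\ z_2-z_1^3/w,\ w),
\end{gather*}
where $z_1^3/w$ is the uniform limit on $M$ of $z_1^3/(w+i\eta)$ as $\eta\to0+$.

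An affirmative result for real hypersurfaces is due to Diederich and Pinchuk \cite{dp}. In higher codimension we know only of results for special manifolds and maps, in which $f$ is shown to be biholomorphic (e.g.\ \cite{la}). In Tumanov's regularity theorem \cite{t3}, for instance, it is a separate hypothesis that $f^{-1}$ be CR. In this paper we answer the question in every codimension. The answer comes from a general property of the CR equations, which we state first.

For a $C^1$ map $Z=(Z_1,\dots,Z_N):\Omega\to\C^N$, where $\Omega\subset\R^m$ is open and $N\ge1$, write $dZ=dZ_1\wedge\dots\wedge dZ_N$. We say that a continuous function $g$ \emph{depends on} $Z$ if the forms $g^j\,dZ$, $j\ge1$, are closed in the sense of distributions. For $g\in C^1$ this means $dg\wedge dZ=0$. If $dZ$ has no zeros, it suffices to take $j=1$ (see Section 2). If $Z$ parametrizes a generic submanifold of $\C^N$, the functions that depend on $Z$ are the continuous CR functions.

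\begin{thm}\label{t1}
Let $Z^\nu,Z:\Omega\to\C^N$ be $C^1$ maps, and let $g^\nu,g:\Omega\to\C$ be continuous. Suppose that $g^\nu$ depends on $Z^\nu$ for every $\nu$, that $Z^\nu\to Z$ and $g^\nu\to g$ locally uniformly, and that $dZ$ has no zeros. Then $g$ depends on $Z$.
\end{thm}

No bound on the derivatives of $Z^\nu$ is assumed, so the forms $dZ^\nu$ need not converge in any sense. The theorem is not an instance of weak continuity of Jacobians: it fails if the equation $dg^\nu\wedge dZ^\nu=0$ is replaced by uniform convergence of these forms to zero (Example~\ref{ex}).

Shafikov \cite{sh} proved that a continuous map with real analytic graph, defined on a connected real analytic CR manifold, is CR as soon as it is CR on a nonempty open set. His proof, like that of the arc-analytic version in \cite{as}, recognizes CR maps by the dimension of a complex analytic set containing the graph. The graph of a general CR map lies in no such set, but Theorem~\ref{t1} gives a form of this criterion which holds for all continuous maps.

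\begin{cor}\label{c}
Let $M$ be a generic $C^1$ submanifold of $\C^N$. A continuous map $f:M\to\C^L$ is CR if and only if $z\mapsto(z,f(z))$ is, near each point of $M$, a uniform limit of continuous maps $\Phi_\nu$, where $\Phi_\nu$ takes values in a complex analytic subset $X_\nu$ of an open set in $\C^{N+L}$ and $\dim X_\nu\le N$.
\end{cor}

There is no restriction here on the volume of $X_\nu$ or on its number of sheets over $\C^N$. The main consequence of Theorem~\ref{t1} is the CR analogue of Osgood's theorem.

\begin{thm}\label{t2}
Let $M$ and $M'$ be CR submanifolds of class $C^1$ in complex manifolds, and let $f:M\to M'$ be a CR homeomorphism. Then $\dim_{CR}M\le\dim_{CR}M'$, and $f^{-1}$ is CR if and only if equality holds. In particular, every CR homeomorphism between generic submanifolds of $\C^N$ has a CR inverse.
\end{thm}

By invariance of domain the theorem applies to any injective continuous CR map between manifolds of equal dimension. It shows that the hypothesis in \cite{t3} mentioned above can be dropped. Our last result describes the geometry which such maps preserve. Recall that the \emph{CR orbit} of $p\in M$ is the set of points joined to $p$ by finite chains of integral curves of smooth complex tangential vector fields. The manifold $M$ is \emph{minimal} at $p$ if no submanifold of $M$ of smaller dimension and the same CR dimension passes through $p$.

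\begin{thm}\label{t3}
Let $f:M\to M'$ be a CR homeomorphism between generic $C^\infty$ submanifolds of $\C^N$, and let $p\in M$. Then

(i) $f$ maps CR orbits onto CR orbits, and $M$ is minimal at $p$ if and only if $M'$ is minimal at $f(p)$.

(ii) If either of the germs $(M,p)$, $(M',f(p))$ is minimal, then $f$ extends continuously to an injective holomorphic map of a wedge with edge $M$ at $p$.

(iii) If on either of these germs all continuous CR functions extend holomorphically to full neighbourhoods, then $f$ extends biholomorphically to a neighbourhood of $p$.
\end{thm}

To prove Theorem~\ref{t1} we surround a small analytic disc attached to the limit structure by a sphere. The graph of $g$ over this sphere bounds in every neighbourhood of its polynomial hull, because this property survives uniform limits. Hence the hull has a point over the centre of the disc, and a representing measure for that point shows that $g$ extends to the disc. A Morera theorem finishes the proof.

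Several of the tools are classical. The use of the homology of Runge domains to produce points of hulls goes back to Browder \cite{bro}; see also Alexander \cite{al} and, for continuous graphs, Shcherbina \cite{shc}. The last step with the representing measure is the one in the Hoffman--Singer proof of Wermer's maximality theorem \cite{hs}. Morera theorems for CR functions on smoother manifolds are due, among others, to Tumanov \cite{t2} and to Globevnik and Stout \cite{gs}. We prove the $C^1$ version that we need.

\section{Closed forms and CR functions}

In this section we fix notation and recall the approximation theorem of Baouendi and Treves. A continuous form is closed in the sense of distributions if and only if it is locally a uniform limit of smooth closed forms. Hence closedness is preserved under pull-back by $C^1$ maps, and $d(h\omega)=dh\wedge\omega$ if $\omega$ is closed and $h\in C^1$. By mollification, Stokes' formula holds for continuous forms with continuous differential.

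It follows that if $g$ depends on $Z$, then $q(Z,g)\,dZ$ is closed for every polynomial $q$. Further, $g\circ\Gamma$ depends on $Z\circ\Gamma$ for any $C^1$ map $\Gamma$, and $g$ depends on $(h,Z)$ for any $C^1$ function $h$.

Suppose that $dZ(p)\ne0$. There are $N$ real vectors whose images under the differential of $Z$ at $p$ form a complex basis of $\C^N$. After a complex affine change of $Z$ we may assume that this is the standard basis and that $Z(p)=0$. We complete $x=\Re Z$ to a system of $C^1$ coordinates $(x,t)\in\R^N\times\R^{m-N}$ centred at $p$, with $dt$ vanishing on the chosen vectors. Then $Z=x+i\phi(x,t)$, where $\phi(0)=0$ and $\phi_x(0)=0$. Rescaling $x$, $t$ and $Z$ replaces $\phi$ by $\delta^{-1}\phi(\delta x,\delta^2t)$. Taking $\delta$ small and using a cut-off function, we obtain the \emph{normal form}
\begin{equation}\label{nf}
Z=x+i\phi(x,t)\quad\text{on}\quad\Omega_0=\{|x|<6,\ |t|<1\},
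\end{equation}
where $\phi\in C^1(\R^m,\R^N)$, $\phi(0)=0$ and $\|D\phi\|\le\eps$ everywhere. The number $\eps>0$ can be prescribed. We fix it so that
\begin{equation}\label{eps}
\eps\le 1/28,\qquad \eps\|H\|\le1/2 .
\end{equation}
Here $H$ is harmonic conjugation, normalized by $Hv$ having mean zero, acting on $L^{N+1}(\T,\R^N)$. The unit circle $\T=\partial\Delta$ carries normalized arc length.

For $w\in\C^N$ put $w^2=\sum w_j^2$ and $G_r(w)=(\pi r^2)^{-N/2}e^{-w^2/r^2}$. Let $J=\det Z_x$. From \eqref{nf},
\begin{equation}\label{gb}
|G_r(Z(x,a)-Z(y,t))|\le(\pi r^2)^{-N/2}\exp\frac{\eps^2|t-a|^2-\frac12|x-y|^2}{r^2}.
\end{equation}
By analytic continuation from the real case,
\begin{equation}\label{gi}
\int_{\R^N}G_1(A\xi+b)\,d\xi=\frac1{\det A}
\end{equation}
for $b\in\C^N$ and complex matrices $A$ with $\|A-I\|\le\eps$. Fix a smooth function $\chi:\R^N\to[0,1]$ supported in $\{|y|<2\}$ and equal to one on $\{|y|\le1\}$. For $g$ continuous on $\Omega_0$ define
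\begin{equation}\label{I}
I_r(t,w)=\int_{\R^N}\chi(y)\,g(y,t)\,G_r(Z(y,t)-w)\,J(y,t)\,dy .
\end{equation}

\begin{prop}[\cite{bt}]\label{bt}
If $dZ$ has no zeros, $g$ is continuous and $g\,dZ$ is closed, then $g$ is locally a uniform limit of polynomials in $Z$. In particular, $g$ depends on $Z$.
\end{prop}

\begin{proof}
We recall the proof to show that $Z\in C^1$ is enough. Let $|x|,|t|\le1/2$ and $w=Z(x,t)$. The substitution $y=x+r\xi$, with \eqref{gb} and \eqref{gi}, shows that $I_r(t,w)\to g(x,t)$ uniformly as $r\to0$. By Stokes' formula, $I_r(t,w)-I_r(0,w)$ is the integral of $g\,G_r(Z-w)\,d\chi\wedge dZ$ over $\R^N\times[0,t]$, suitably oriented. This tends to zero uniformly by \eqref{gb}, since $|y-x|\ge1/2$ on the support of $d\chi$. Finally, $I_r(0,\cdot)$ is an entire function.
\end{proof}

The \emph{complex rank} of a $C^1$ map $F$ into $\C^L$ at a point is the dimension of the complex span of $dF_1,\dots,dF_L$ there. If $M\subset\C^L$ is a $C^1$ CR submanifold of dimension $m$ and CR dimension $n$, its inclusion has complex rank $N=m-n$. Thus locally some $N$ of the coordinate functions form a map $Z$ on $M$ with $dZ\neq0$. We call such a $Z$ a \emph{basic map}. A continuous function $g$ on $M$ is CR if $g\,dZ$ is closed; this is the usual weak form of the CR equations. By Proposition~\ref{bt} it is equivalent to require that $g$ be locally a uniform limit of holomorphic polynomials, so the choice of $Z$ does not matter. For more on CR manifolds see \cite{ber}.

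\section{Spheres and polynomial hulls}

By a \emph{polyhedron} we mean an open set $U=\{|p_1|<1,\dots,|p_s|<1\}\subset\C^L$, where the $p_j$ are polynomials. The polynomial hull $\widehat K$ of a compact set $K$ has a basis of neighbourhoods consisting of polyhedra. We use two classical facts (see \cite[\S2.7]{ho}). Holomorphic functions on $U$ are locally uniform limits of polynomials (Oka--Weil), and every class in $H^k(U,\C)$ is represented by a closed holomorphic $k$-form (Serre).

Let $\Pi\subset\R^{k+1}$, $k\ge1$, be a product of closed balls, so that $S=\partial\Pi$ is a piecewise smooth $k$-sphere. We call a continuous map $\Phi:S\to\C^L$ \emph{hull-trivial} if $\Phi_*[S]=0$ in $H_k(U,\C)$ for every polyhedron $U\supset\Phi(S)$.

\begin{lem}\label{l1}
(a) A uniform limit of hull-trivial maps is hull-trivial. If $\Psi$ is hull-trivial and the components of $\Phi$ are uniform limits of polynomials in $\Psi$, then $\Phi$ is hull-trivial.

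(b) If $F$ is a $C^1$ map of a neighbourhood of $\Pi$ into $\C^k$ and $g$ depends on $F$, then $(F,g)|_S$ is hull-trivial.

(c) Every continuous map $S\to\C^k$ is hull-trivial.
\end{lem}

\begin{proof}
(a) Maps sufficiently close to $\Phi$ are homotopic to it in $U$. The preimage of a polyhedron under a polynomial map is a polyhedron. Both assertions follow.

(b) Let $U\subset\C^k_w\times\C_\lambda$ be a polyhedron containing $(F,g)(S)$. Choose a smooth function $g_1$ so close to $g$ that the segments joining $(F,g)$ to $(F,g_1)$ at the points of $S$ lie in a compact set $K\subset U$. It is enough to show that $\int_S(F,g_1)^*\alpha=0$ for every closed holomorphic $k$-form $\alpha$ on $U$.

Let $\alpha_j\to\alpha$ locally uniformly on $U$, where the $\alpha_j$ are holomorphic forms with polynomial coefficients. Then $d\alpha_j=p_j\,d\lambda\wedge dw$, where the polynomials $p_j$ tend to zero uniformly on $K$. Choose polynomials $q_j$ with $\partial q_j/\partial\lambda=p_j$. The form $\alpha_j-q_j\,dw$ is closed on $\C^{k+1}$, hence exact, and $q_j(F,g)\,dF$ is closed near $\Pi$. Therefore
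\[
\int_S(F,g_1)^*\alpha_j=\int_Sq_j(F,g_1)\,dF=\int_S\bigl(q_j(F,g_1)-q_j(F,g)\bigr)\,dF .
\]
On $S$ the last difference is at most $|g_1-g|\max_K|p_j|$ in absolute value. Letting $j\to\infty$ proves (b).

(c) For smooth maps apply (b) with $g=0$, and then use (a). (This case is classical, cf.\ \cite{bro}.)
\end{proof}

The next lemma is used in the proofs of both Theorem~\ref{t1} and Theorem~\ref{t3}.

\begin{lem}\label{l2}
Let $Q\subset\R^d$ be a product of closed balls, let $S=\partial(\overline\Delta\times Q)$, and let $\zeta$ be the coordinate on $\overline\Delta$. Suppose that $\Phi=(\zeta,W,V):S\to\C\times\C^d\times\C^l$ is hull-trivial and that

(i) $|\Im W|\le\frac12|\Re W|$ on $S$;

(ii) $|\zeta|=1$ on the set $Y=\{W=0\}\subset S$;

(iii) the map $(\zeta,\Re W):S\to(\C\times\R^d)\setminus\{0\}$ has nonzero degree.

\noindent Then there is a probability measure $\mu$ on $Y$ which is multiplicative on polynomials in $\Phi$ and whose image under $\zeta$ is normalized arc length on $\T$.
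\end{lem}

\begin{proof}
Let $(\zeta,w,v)$ be the coordinates in the target. The hull of $\Phi(S)$ meets the closed set $\{\zeta=0,\ \Re w=0\}$. Otherwise some polyhedron $U\supset\Phi(S)$ would miss this set, and by (iii) the map $(\zeta,\Re w):U\to\R^{d+2}\setminus\{0\}$ would send the zero class $\Phi_*[S]$ to a nonzero class.

Let $a=(0,w_0,v_0)$ be a point of the hull with $\Re w_0=0$. By the Hahn--Banach theorem there is a probability measure $\mu$ on $S$ with $\int q\circ\Phi\,d\mu=q(a)$ for all polynomials $q$. In particular,
\[
\int\bigl(|\Re W|^2-|\Im W|^2\bigr)\,d\mu=\Re w_0^2=-|w_0|^2\le0 .
\]
By (i) the integrand is positive outside $Y$, so $\mu$ is supported on $Y$. By (ii) its image under $\zeta$ is a probability measure on $\T$. This measure annihilates $\zeta^j$ for all $j\ge1$, and is therefore normalized arc length.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By Proposition~\ref{bt} it suffices to show that $g\,dZ$ is closed near a given point $p$. For $m=N$ there is nothing to prove. For $m>N$ choose a generic basis of $\R^m$, so that near $p$ the form $dZ$ does not vanish on any $N$ of the basis vectors. The hypotheses of the theorem then hold near $p$ on every plane parallel to a coordinate $(N+1)$-plane. If $g\,dZ$ is closed on all these planes, each coefficient of $d(g\,dZ)$ vanishes by Fubini's theorem.

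We may thus assume that $m=N+1$ and that $Z$ is in the normal form \eqref{nf} with $t\in\R$, the affine change of $Z$ having been applied to $Z^\nu$ as well. Let $\mathcal A$ be the disc algebra, viewed as an algebra of functions on $\T$. A continuous loop
\[
\gamma=(u,t):\T\to\{|x|\le4,\ |t|\le3/4\}
\]
will be called \emph{analytic} if the components of $Z\circ\gamma$ belong to $\mathcal A$. The theorem follows from the next two lemmas.

\begin{lem}\label{l3}
Under the hypotheses of Theorem~\ref{t1}, $g\circ\gamma\in\mathcal A$ for every analytic loop $\gamma$.
\end{lem}

\begin{proof}
Extend $u$ and $t$ harmonically to $\overline\Delta$, and let $A$ be the holomorphic extension of $Z\circ\gamma$, so that $\Re A=u$. On $\Pi=\overline\Delta\times\{\xi\in\R^N:|\xi|\le1\}$ define
\[
\Gamma(\zeta,\xi)=(u(\zeta)+\xi,\ t(\zeta))\in\Omega_0,\qquad W=Z\circ\Gamma-A(\zeta).
\]
Let $\Gamma_\nu$ be smooth maps of neighbourhoods of $\Pi$ into $\Omega_0$ which converge to $\Gamma$ uniformly on $\Pi$. The function $g^\nu\circ\Gamma_\nu$ depends on $(\zeta,Z^\nu\circ\Gamma_\nu)$. This map has $N+1$ components, and $S=\partial\Pi$ has dimension $N+1$. By Lemma~\ref{l1}(b) the maps $(\zeta,Z^\nu\circ\Gamma_\nu,g^\nu\circ\Gamma_\nu)$ are hull-trivial on $S$. By Lemma~\ref{l1}(a) so is their limit $(\zeta,Z\circ\Gamma,g\circ\Gamma)$. Since $A$ is a uniform limit of polynomials in $\zeta$, the same holds for $\Phi=(\zeta,W,g\circ\Gamma)$.

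We have $\Re W=\xi$. If $|\zeta|=1$, then
\[
|\Im W|=|\phi(u+\xi,t)-\phi(u,t)|\le\eps|\xi| .
\]
If $|\xi|=1$, the maximum principle for $\Im A$ gives $|\Im W|\le2\sup_{\Omega_0}|\phi|\le14\eps\le1/2$. Thus Lemma~\ref{l2} applies, with $Y=\T\times\{0\}$ and $(\zeta,\Re W)$ the identity map. The measure $\mu$ must be normalized arc length on $Y$, and its multiplicativity gives
\[
\int_\T\zeta^j\,(g\circ\gamma)\,d\mu=\int_\T\zeta^j\,d\mu\int_\T g\circ\gamma\,d\mu=0,\qquad j\ge1 .
\]
Hence $g\circ\gamma\in\mathcal A$.
\end{proof}

\begin{lem}\label{l4}
Let $g$ be continuous on $\Omega_0$, and suppose that $g\circ\gamma\in\mathcal A$ for every analytic loop $\gamma$. Then $g\,dZ$ is closed on $\Omega_1=\{|x|<1/2,\ |t|<1/2\}$.
\end{lem}

\begin{proof}
We first construct a family of analytic loops by solving Bishop's equation in a Sobolev space, a known device for $C^1$ manifolds (cf.\ \cite{ch}). Fix $|a|\le1/2$ and $0<r<1/20$, write $\zeta=e^{i\theta}$, and put $t(\theta)=a+r\cos\theta$. Below, $\|\cdot\|$ is the norm of $L^{N+1}(\T)$, and the constants $C$ do not depend on $a$ or $r$. By \eqref{eps} and the contraction principle, the equation
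\begin{equation}\label{bishop}
u=x-H\phi(u,t)
\end{equation}
has a unique solution $u(\cdot,x)\in L^{N+1}(\T,\R^N)$ for each $x\in\R^N$, and
\begin{equation}\label{lip}
\|u(\cdot,x)-u(\cdot,x')\|\le2|x-x'| .
\end{equation}
Since $H$ commutes with rotations, the translate $u_h(\theta)=u(\theta+h,x)$ satisfies $\|u_h-u\|\le\frac12(\|u_h-u\|+r|h|)$. Hence $\|u_\theta\|\le r$. The functions $u(\cdot,x)$ are therefore equicontinuous, and by \eqref{lip} $u$ is continuous in $(\theta,x)$. The mean of $u(\cdot,x)$ is $x$, so
\begin{equation}\label{near}
|u(\theta,x)-x|\le2\pi r<1/2 .
\end{equation}
Put $A=Z(u,t)$ and $B=\{|x|<3\}$. By \eqref{bishop}, $A=x+i(v+iHv)$ with $v=\phi(u,t)$. Thus $(u(\cdot,x),t)$ is an analytic loop for every $x\in B$.

By \eqref{lip} the weak derivative $u_x$ exists and has norm at most $C$ in $L^{N+1}(\T\times B)$. For almost every $\theta$ we have $u(\theta,\cdot)\in W^{1,N+1}(B)$, and by the chain rule
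\[
A_x=Z_x(u,t)\,u_x,\qquad \det A_x=J(u,t)\det u_x .
\]
In particular $\det A_x$ has norm at most $C$ in $L^1(\T\times B)$. The Fourier coefficients of $A(\cdot,x)$ of negative index vanish identically in $x$. Hence for almost every $x$ the entries of $A_x(\cdot,x)$ lie in the Hardy space $\mathcal H^{N+1}$, and $\det A_x(\cdot,x)\in\mathcal H^1$. By the hypothesis on $g$ and Cauchy's theorem, for all $w\in\C^N$,
\begin{equation}\label{cauchy}
\int_B\int_0^{2\pi}e^{i\theta}\,g(u,t)\,G_r(Z(u,t)-w)\,J(u,t)\det u_x\ d\theta\,dx=0 .
\end{equation}

If $F$ is continuous on $\R^N$ and supported in $\{|y|\le2\}$, then for almost every $\theta$,
\begin{equation}\label{deg}
\int_BF(u)\det u_x\,dx=\int_{\R^N}F(y)\,dy ,
\end{equation}
the exceptional set being independent of $F$. Indeed, by \eqref{near} the function $F(u)$ vanishes for $|x|\ge5/2$. The mollifications of $u(\theta,\cdot)$ converge uniformly and in $W^{1,N+1}$ on the ball $\{|x|\le11/4\}$, and eventually have degree one there over $\{|y|\le2\}$. So \eqref{deg} follows from the degree formula for smooth maps.

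Now take $w=Z(x_0,a)$ with $|x_0|\le1/2$, and insert $1=\chi(u)+(1-\chi(u))$ in \eqref{cauchy}. By \eqref{deg} the first term contributes $\int_0^{2\pi}e^{i\theta}I_r(a+r\cos\theta,w)\,d\theta$, with $I_r$ as in \eqref{I}. Where $\chi(u)\neq1$ we have $|u-x_0|\ge1/2$, so by \eqref{gb} the second term contributes at most $Cr^{-N}e^{-1/(8r^2)}$ in absolute value.

Let $\kappa(s)=\frac2\pi\sqrt{1-s^2}$ on $[-1,1]$ and $\kappa=0$ elsewhere. This is an absolutely continuous function with integral one. Put $\kappa_r(s)=r^{-1}\kappa(s/r)$. Evenness in $\theta$ and the substitution $s=\cos\theta$ give
\[
\int_0^{2\pi}e^{i\theta}I_r(a+r\cos\theta,w)\,d\theta=-\pi r\int\kappa_r'(t-a)\,I_r(t,w)\,dt ,
\]
where from now on $t$ is again an independent variable. We have proved that
\begin{equation}\label{small}
\int\kappa_r'(t-a)\,I_r(t,Z(x,a))\,dt\longrightarrow0\quad\text{as }r\to0,
\end{equation}
uniformly for $(x,a)\in\Omega_1$.

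Let $\psi\in C_0^\infty(\Omega_1)$, and write $d\psi\wedge dZ=\rho\,dt\wedge dx$, with $\rho$ continuous. Multiply \eqref{small} by $\psi(x,a)J(x,a)$ and integrate. By Fubini's theorem,
\begin{equation}\label{dual}
\iint\chi(y)\,g(y,t)\,J(y,t)\,K_r(y,t)\,dy\,dt\longrightarrow0,
\end{equation}
where
\[
K_r(y,t)=\int\kappa_r'(t-a)\int\psi(x,a)\,G_r(Z(x,a)-Z(y,t))\,J(x,a)\,dx\,da .
\]
For fixed $w$ we have $d(\psi\,G_r(Z-w)\,dZ)=G_r(Z-w)\,d\psi\wedge dZ$. By Stokes' formula,
\[
\frac{\partial}{\partial a}\int\psi(x,a)\,G_r(Z(x,a)-w)\,J(x,a)\,dx=\int G_r(Z(x,a)-w)\,\rho(x,a)\,dx .
\]
We integrate by parts in $a$ and substitute $x=y+r\xi$, $a=t-rs$. This gives
\[
K_r(y,t)=\iint\kappa(s)\,G_1\!\left(\frac{Z(y+r\xi,t-rs)-Z(y,t)}{r}\right)\rho(y+r\xi,t-rs)\,d\xi\,ds .
\]
The functions $K_r$ vanish for $|t|>3/4$. By \eqref{gb} they are uniformly bounded, and by dominated convergence and \eqref{gi} they tend pointwise to $\rho/J$. Since $\chi=1$ on the support of $\rho$, \eqref{dual} yields $\int g\,d\psi\wedge dZ=0$, as required.
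\end{proof}

This completes the proof of Theorem~\ref{t1}.

\begin{proof}[Proof of Corollary \ref{c}]
If $f$ is CR, take for $X_\nu$ the graphs of the polynomial maps given by Proposition~\ref{bt}.

For the converse we first make the $\Phi_\nu$ continuously differentiable. After shrinking the neighbourhood in $M$, the image of $\Phi_\nu$ lies in a compact semianalytic set $A_\nu\subset X_\nu$. By \cite{cp}, such a set has a triangulation $h:|\mathcal K|\to A_\nu$, with $\mathcal K$ a finite Euclidean simplicial complex, for which $h$ extends to a $C^1$ map on a neighbourhood of $|\mathcal K|$. Let $\lambda_v$ be the barycentric coordinates of $h^{-1}\circ\Phi_\nu$, indexed by the vertices $v$. Approximate them uniformly by $C^1$ functions $\mu_v\ge0$ such that $\sum\mu_v=1$ and $\mu_v=0$ wherever $\lambda_v=0$. Then $h(\sum\mu_vv)$ is a $C^1$ map into $X_\nu$ which is as close to $\Phi_\nu$ as we wish. So we may assume that $\Phi_\nu\in C^1$.

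Every nonempty open set in the domain of $\Phi_\nu$ contains another one which is mapped into the regular part of one of the sets $X_\nu$, $\operatorname{Sing}X_\nu$, $\operatorname{Sing}\operatorname{Sing}X_\nu,\dots$. Hence the complex rank of $\Phi_\nu$ is at most $N$ on a dense set, and so everywhere. Thus each of its last $L$ components depends on the first $N$. By Theorem~\ref{t1} the components of $f$ depend on $z|_M$, that is, they are CR.
\end{proof}

\begin{exm}\label{ex}
On the square $\{|x|,|y|<1\}\subset\R^2$ there are smooth functions $Z^\nu\to x$ and $g^\nu\to y$ with $dZ^\nu\wedge dg^\nu\to0$, all three limits being uniform. To see this, let $p_\pm$ be smooth $2\pi$-periodic functions of mean one supported where $\pm\sin\theta>1/2$, and let $k_\pm$ be periodic primitives of $p_\pm-1$. Given $0<\eta<1$, Runge's theorem gives a polynomial $h$ with $|h|<\eta$ on the rectangle $[-2,2]+i[\eta/2,\eta]$ and $|1-h|<\eta$ on its complex conjugate. Put
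\[
Z=x+\eta e^{i\lambda y},\qquad g=y+\lambda^{-1}\bigl(k_+(\lambda y)h(Z)+k_-(\lambda y)(1-h(Z))\bigr).
\]
For large $\lambda$ we have $|g-y|<\eta$, while
\[
dZ\wedge dg=\bigl(p_+(\lambda y)h(Z)+p_-(\lambda y)(1-h(Z))\bigr)\,dx\wedge dy=O(\eta).
\]
For real-valued functions this is impossible, since the image of a map $\R^2\to\R^2$ close to the identity on the square has area bounded below.
\end{exm}

\section{Proof of Theorem \ref{t2}}

The manifolds $M$ and $M'$ have the same dimension $m$, which we may assume positive. Let $p\in M$, and let $Z$ and $Z'$ be basic maps near $p$ and $f(p)$, with values in $\C^N$ and $\C^{N'}$. Thus $N=m-\dim_{CR}M$ and $N'=m-\dim_{CR}M'$. By Proposition~\ref{bt} there are polynomial maps $P_\nu:\C^N\to\C^{N'}$ such that $P_\nu\circ Z\to Z'\circ f$ uniformly on a compact neighbourhood $K$ of $p$.

Let $\Omega$ be a coordinate neighbourhood of $f(p)$ which is relatively compact in the interior of $f(K)$, and put $s=Z\circ f^{-1}$. Choose $C^1$ maps $s^\nu:\Omega\to\C^N$ with
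\[
|s^\nu-s|+|P_\nu\circ s^\nu-P_\nu\circ s|<1/\nu ,
\]
and set $Z^\nu=P_\nu\circ s^\nu$. Then $(Z^\nu,s^\nu)\to(Z',s)$ uniformly on $\Omega$. The map $(Z^\nu,s^\nu)$ is a holomorphic function of $s^\nu$, so it has complex rank at most $N$.

Suppose that $N'>N$. Then $Z^\nu_{N+1}$ depends on $(Z^\nu_1,\dots,Z^\nu_N)$. Theorem~\ref{t1} gives $dZ'_1\wedge\dots\wedge dZ'_{N+1}=0$, which is a contradiction. Hence $N'\le N$, i.e.\ $\dim_{CR}M\le\dim_{CR}M'$. If $f^{-1}$ is CR, the opposite inequality holds for the same reason.

Suppose now that $N=N'$. Each component of $s^\nu$ depends on $Z^\nu$. By Theorem~\ref{t1} each component of $s$ depends on $Z'$, so $Z\circ f^{-1}$ is CR on $\Omega$. Near $p$, all ambient coordinates on $M$ are uniform limits of polynomials in $Z$. Therefore $f^{-1}$ is CR near $f(p)$, and Theorem~\ref{t2} is proved.

\section{Proof of Theorem \ref{t3}}

Since $f$ cannot be differentiated along a curve, it is not evident that it maps an orbit into an orbit. The following lemma replaces the chain rule. We write $T^cM$ for the complex tangent bundle.

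\begin{lem}\label{l5}
Let $f:M\to M'$ be as in Theorem~\ref{t3}, and let $E\subset M'$ be a smooth submanifold with $T^c_qM'\subset T_qE$ for all $q\in E$. If $f(p)\in E$ and $v\in T^c_pM$, then
\[
\operatorname{dist}(p+rv,f^{-1}(E))=O(r^2)\quad\text{as }r\to0+.
\]
\end{lem}

\begin{proof}
Let $n$ and $d$ be the common CR dimension and codimension of $M$ and $M'$. We may assume that $n\ge1$ and that $E$ has codimension $c\ge1$ in $M'$. Put $e=d-c$. Choose affine coordinates $(z,w)\in\C^n\times\C^d$ in the source and in the target so that $p=f(p)=0$, both tangent spaces are $\C^n\times\R^d$, and $T_0E=\C^n\times\R^e\times\{0\}$. We regard $v$ as a vector in $\C^n$ and write $w=(w',w'')\in\C^e\times\C^c$. Near the origin,
\[
E=\{(z,\sigma(z,s)):\ z\in\C^n,\ s\in\R^e\},
\]
where $\sigma=(\sigma',\sigma'')$, $\Re\sigma'=s$ and $\sigma(0,s)=(s,0)+O(|s|^2)$. (If $e=0$, the variable $s$ is absent.) The manifold $E$ has CR dimension $n$, and $(z,w')$ is a basic map on it.

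Fix $R>0$ so small that the following hold.

(a) On $\{|z|\le R,\ |s|\le R\}$ the map $\sigma''$ is a uniform limit of polynomials in $(z,\sigma')$. This is possible by Proposition~\ref{bt}.

(b) The corresponding piece of $E$ lies in a neighbourhood of $0$ in $M'$ in which any two points $(z,w)$, $(z,\tilde w)$ with the same $z$ satisfy $|\Im(w-\tilde w)|\le\frac12|\Re(w-\tilde w)|$.

(c) $|\sigma(0,s)-(s,0)|\le R/6$ for $|s|\le R$.

We use the standard Bishop discs (see \cite[Ch.~VI]{ber}). For $q\in M$ near $0$ and small $b\in\C^n$ there is an analytic disc $D_{q,b}$ attached to $M$, with $D_{q,b}(1)=q$ and with $z$-component $z(q)+(1-\zeta)b/2$. It depends continuously on $(q,b)$ in the uniform norm, $D_{q,0}\equiv q$, and $D_{0,b}(-1)=(b,0)+O(|b|^2)$.

For $y\in\R^c$, $|y|\le\delta$, let $q_y$ be the point of $M'$ near $0$ with $z=0$ and $\Re w=(0,y)$. It lies on the above piece of $E$ only for $y=0$. Let $D_y$ be the disc $D_{q,b}$ with
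\[
q=f^{-1}(q_y),\qquad b=r(1-|y|/\delta)\,v .
\]
If $\delta$ and $r$ are small, then by Proposition~\ref{bt} the map $f\circ D_y|_\T$ extends to an analytic disc $B_y=(z_y,w_y)$. By the maximum principle $B_y(\zeta)$ is continuous in $(\zeta,y,r)$, and it is uniformly small when $\delta$ and $r$ are. Also $B_y(1)=q_y$, and $B_y\equiv q_y$ if $|y|=\delta$ or $r=0$. Put
\[
Q=\{|s|\le R\}\times\{|y|\le\delta\},\qquad W(\zeta,s,y)=\sigma(z_y(\zeta),s)-w_y(\zeta).
\]
We claim that, for a fixed small $\delta$ and all small $r\ge0$, Lemma~\ref{l2} applies to $\Phi=(\zeta,W,y)$ on $S=\partial(\overline\Delta\times Q)$.

The map $\Psi=(\zeta,\sigma'(z_y(\zeta),s),y)$ sends the $(d+1)$-sphere $S$ into $\C^{d+1}$, so it is hull-trivial by Lemma~\ref{l1}(c). The map $B_y(\zeta)$ is continuous, is holomorphic in $\zeta$, and $y$ is real, so it is a uniform limit of polynomials in $(\zeta,y)$. By (a), the components of $\Phi$ are then uniform limits of polynomials in $\Psi$. Hence $\Phi$ is hull-trivial.

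If $|s|=R$, then $|W-(s,0)|\le R/3$ by (c) and the smallness of $B_y$. So condition (i) of Lemma~\ref{l2} holds there and $W\ne0$. If $|\zeta|=1$ or $|y|=\delta$, then $B_y(\zeta)\in M'$, and (i) follows from (b). The equality $W=0$ implies $B_y(\zeta)\in E$, which is impossible for $|y|=\delta$. This proves (ii). It follows that $(\zeta,\Re W)$ has no zeros on $S$ for all small $r$, so its degree may be computed at $r=0$. There it is the map
\[
(\zeta,s,y)\mapsto(\zeta,\ s,\ \Re\sigma''(0,s)-y),
\]
which is injective on $\overline\Delta\times Q$ and vanishes at the centre. The degree is $\pm1$, and the claim is proved.

Let $\mu$ be the measure given by Lemma~\ref{l2}. Since $\int y_j^2\,d\mu=(\int y_j\,d\mu)^2$, the variable $y$ has a constant value $y_0$ on the support of $\mu$. This support lies in $\{W=0\}$ and projects onto $\T$. Hence $B_{y_0}(\T)\subset E$. In particular $q_{y_0}\in E$, so $y_0=0$. Thus $f^{-1}(E)$ contains the point $D_0(-1)=(rv,0)+O(r^2)$.
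\end{proof}

We now prove (i). We use the following invariance criterion \cite{bre}. Let $F$ be a locally closed set in Euclidean space, and let $X$ be a locally Lipschitz vector field with $\operatorname{dist}(q+rX(q),F)=o(r)$ as $r\to0+$ for every $q\in F$. Then integral curves of $X$ starting on $F$ remain in $F$ for small positive times.

Let $\gamma$ be an integral curve of a smooth section $X$ of $T^cM$. By Sussmann's theorem \cite{su}, the CR orbit of $f(\gamma(\tau_0))$ is an immersed submanifold whose tangent spaces contain $T^cM'$. Let $E$ be a small embedded piece of it through this point. By Lemma~\ref{l5} the criterion applies to $F=f^{-1}(E)$ and to local extensions of $\pm X$. Hence $f(\gamma(\tau))\in E$ for $\tau$ near $\tau_0$. The orbit of $f(\gamma(\tau))$ is therefore locally constant in $\tau$, and so constant. Thus $f$ maps orbits into orbits. By Theorem~\ref{t2} the same is true of $f^{-1}$, so $f$ maps orbits onto orbits. This also applies to the restriction of $f$ to any open subset of $M$. Since $M$ is minimal at $p$ exactly when the orbit of $p$ in each of its open neighbourhoods is open, (i) follows.

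For the remaining parts, use Theorem~\ref{t2} and Proposition~\ref{bt} to choose a compact neighbourhood $K$ of $p$ in $M$ and polynomial maps $P_\nu$, $Q_\nu$ with $P_\nu\to f$ uniformly on $K$ and $Q_\nu\to f^{-1}$ uniformly on $f(K)$. The $P_\nu$ converge uniformly on $\widehat K$ to a continuous map $\hat f$, holomorphic in the interior of $\widehat K$. Moreover,
\[
\max_{\widehat K}|Q_\nu\circ\hat f-\mathrm{id}|=\max_K|Q_\nu\circ f-\mathrm{id}|\longrightarrow0 ,
\]
so $\hat f$ is injective.

In the situation of (ii), $M$ is minimal at $p$ by (i). By Tumanov's theorem \cite{t1}, all continuous CR functions on the interior of $K$ in $M$ extend holomorphically to a fixed wedge with edge $M$ at $p$. This wedge lies in $\widehat K$. Otherwise some polynomial $q$ with $\max_K|q|<1$ would take the value one in it, and $1/(1-q)$ would not extend. Thus $\hat f$ is the required extension.

In (iii) the roles of $f$ and $f^{-1}$ are symmetric by Theorem~\ref{t2}, so we may assume that the hypothesis holds for $(M,p)$. Let $P(K)$ be the uniform closure of the polynomials on $K$, and let $B_j$ be the ball of radius $1/j$ about $p$. For large $j$, let $F_j$ be the set of functions in $P(K)$ which agree on $M\cap B_j$ with a holomorphic function on $B_j$ bounded by $j$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $P(K)$. By Baire's theorem one of them is a neighbourhood of zero. Since $M$ is generic, holomorphic extensions are unique, and so $\sup_{B_j}|q|\le C\max_K|q|$ for all polynomials $q$. Applying this to the powers of $q$ gives $B_j\subset\widehat K$. Thus $\hat f$ is holomorphic and injective on $B_j$, hence biholomorphic onto its image. This completes the proof of Theorem~\ref{t3}.

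\end{document}
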